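\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,array}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\FF}{\mathbb{F}}

\title[Badly approximable algebraic vectors]
{On badly approximable vectors of algebraic power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Baum and Sweet on algebraic power series with bounded
partial quotients to simultaneous approximation. Over every finite field and in
every dimension $n$, there are badly approximable vectors whose coordinates are
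algebraic and generate a field of any prescribed degree divisible by $n+1$. For
instance, two cube roots from different cubic fields can form a badly
approximable pair. When $n+1$ is a power of the characteristic and the ground
field is not $\FF_2$, we also construct algebraic series $\alpha$ of arbitrarily
large degree for which $(\alpha,\alpha^2,\ldots,\alpha^n)$ is badly approximable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This article is concerned with algebraic vectors for which Dirichlet's theorem
on simultaneous approximation cannot be improved by more than a constant factor.
Such vectors are called badly approximable. We first review the history of the
problem, leaving the definitions to Subsection~\ref{prel}.

Perron \cite{Perron} showed that $(\alpha_1,\ldots,\alpha_n)$ is badly
approximable whenever $1,\alpha_1,\ldots,\alpha_n$ is a basis of a real number
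field. For arbitrary real algebraic numbers that are linearly independent over
$\mathbb{Q}$ together with $1$, Schmidt \cite{Schmidt} obtained the same
inequality with a loss of $\varepsilon$ in the exponent. It is not known whether
this loss can ever be avoided when the $\alpha_i$ generate a field of degree
larger than $n+1$. For $n=1$ this is the question, raised by Khintchine
\cite{Khintchine}, whether an algebraic number of degree at least $3$ can have
bounded partial quotients.

For power series over a finite field, the case $n=1$ was answered by Baum and
Sweet \cite{BS1,BS2}, who found a cubic series over $\FF_2$ with bounded partial
quotients, and then examples of higher degree. Mills and Robbins \cite{MR} gave
non-quadratic examples in every odd characteristic; see \cite{Lasjaunias} for a
survey. These results rest on continued fractions. In higher dimension there are
results on the approximation exponents of algebraic series
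\cite{Thakur,Ooto}, but an exponent does not detect whether a vector is badly
approximable. For $n\geq 2$ we know of no earlier algebraic examples besides
those of Perron's type.

The work closest in method concerns complex numbers. Bosma and Gruenewald
\cite{BG} found algebraic numbers of every even degree over $\mathbb{Q}(i)$ with
bounded Hurwitz partial quotients. Hines \cite{Hines1,Hines2} explained and
generalized these examples: zeros of anisotropic binary Hermitian and quadratic
forms are badly approximable, and many of them are algebraic. His results
concern the projective line over a number field.

In this article we answer the question for power series in every dimension and
over every finite field.

\subsection{Preliminaries}\label{prel}
Throughout the article, $n$ is a positive integer and
$$N=n+1.$$

\subsubsection{Badly approximable vectors}
Let $k$ be a field, $t$ an indeterminate, and $x=1/t$. For $f\in k((x))$, we let
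$\ord f$ denote the order of $f$ in $x$ and put $|f|=2^{-\ord f}$. Thus
$|a|=2^{\deg a}$ for a non-zero $a\in k[t]$. The {\it height} of
$\mathbf{a}=(a_0,\ldots,a_n)\in k[t]^{N}$ is $H(\mathbf{a})=\max_i|a_i|$.

A vector $(\alpha_1,\ldots,\alpha_n)\in k((x))^n$ is {\it badly approximable
with constant} $c>0$ if
\begin{equation}\label{eq:bad}
|a_0+a_1\alpha_1+\cdots+a_n\alpha_n|\geq c\,H(\mathbf{a})^{-n}
\qquad\text{for all }\mathbf{a}\in k[t]^{N}\setminus\{0\}.
\end{equation}
By the transference principle \cite{Aggarwal}, such a constant exists if and
only if
$$\inf_{Q\in k[t]\setminus\{0\}}|Q|^{1/n}\max_i\|Q\alpha_i\|>0,$$
where $\|\cdot\|$ is the distance to $k[t]$. We will only use the form
\eqref{eq:bad}. For $n=1$ it says that $\alpha_1$ is irrational and that its
partial quotients have bounded degree.

The {\it degree} of a vector with algebraic coordinates is
$[k(t,\alpha_1,\ldots,\alpha_n):k(t)]$. A badly approximable algebraic vector has
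degree at least $N$, because \eqref{eq:bad} forces $1,\alpha_1,\ldots,\alpha_n$
to be linearly independent over $k(t)$.

\subsubsection{Division algebras}
Let $E$ be a global function field, and let $v_1,v_2$ be two distinct places of
$E$. We need the following classical facts, for which we refer to
\cite[\S\S 9, 28, 31, 32]{Reiner}.

\begin{itemize}
\item[(D1)] There is a central division algebra $B$ of dimension $N^2$ over $E$
whose local invariants are $1/N$ at $v_1$, $-1/N$ at $v_2$, and $0$ elsewhere.
\item[(D2)] A finite extension $L$ of $E$ splits $B$, that is,
$B\otimes_EL\cong M_N(L)$, if and only if the local degree of every place of $L$
above $v_1$ or $v_2$ is divisible by $N$.
\item[(D3)] An extension of $E$ of degree $N$ that splits $B$ embeds in $B$.
\item[(D4)] For every field $L\supseteq E$ and every isomorphism of $L$-algebras
$B\otimes_EL\cong M_N(L)$, the determinant of the image of $b\in B$ is the
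reduced norm $\Nrd(b)$. It is a polynomial, with coefficients in $E$, in the
coordinates of $b$ in any $E$-basis of $B$, and $\Nrd(b)\neq0$ for $b\neq0$.
\end{itemize}
The extensions in (D2) and (D3) need not be separable.

\subsection{Questions}
The higher-dimensional form of Khintchine's question reads as follows for power
series.

\begin{Question}\label{q:vec}
Let $n\geq2$. Does $\FF_q((x))^n$ contain a badly approximable algebraic vector
of degree larger than $n+1$?
\end{Question}

If $\alpha_i=\alpha^i$ for all $i$, then \eqref{eq:bad} is a lower bound for the
values at $\alpha$ of all polynomials of degree at most $n$. Transcendental real
numbers with this property exist, by the work of Badziahin and Velani \cite{BV}
for $n=2$ and of Beresnevich \cite{Beresnevich} for all $n$. For algebraic
series, we have the following stronger version of Question~\ref{q:vec}.

\begin{Question}\label{q:pow}
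Let $n\geq2$. Is there an algebraic series $\alpha\in\FF_q((x))$ of degree larger
than $n+1$ such that $(\alpha,\alpha^2,\ldots,\alpha^n)$ is badly approximable?
\end{Question}

\subsection{Main results}
The answer to Question~\ref{q:vec} is positive for all $q$ and all $n$. In
Section~\ref{sec:degree} we prove that every positive multiple of $n+1$ is the
degree of a badly approximable algebraic vector, with a constant that does not
depend on the degree (Theorem~\ref{th:degree}). We follow the principle of
\cite{Hines1,Hines2}, with the reduced norm of a division algebra over
$\FF_q(t^{N})$ in place of an anisotropic binary form.

In Section~\ref{sec:radicals} we assume that $n+1$ divides $q-1$ and give
examples in radicals, with an elementary proof (Theorem~\ref{th:radicals}). They
are the counterparts of pairs such as $(\sqrt[3]{2},\sqrt[3]{3})$.

In Section~\ref{sec:powers} we answer Question~\ref{q:pow} positively whenever
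$q>2$ and $n+1$ is a power of the characteristic (Corollary~\ref{cor:powers}).
The method is different: we construct Hermite--Pad\'e approximants to the powers
of $\sum c_rx^{N^r}$ by a self-similar recursion (Theorem~\ref{th:powers}). The
recursion also works in characteristic $0$. In Section~\ref{sec:real} we use it
to determine the first $n$ Mahler exponents of the real numbers $\sum b^{-N^r}$.

We leave open the remaining cases of Question~\ref{q:pow}, and the existence,
for $n\geq 2$, of examples whose degree is not divisible by $n+1$. Our methods
say nothing about real algebraic vectors.

\section{Vectors of prescribed degree}\label{sec:degree}

\subsection{Statement of the theorem}

\begin{Theorem}\label{th:degree}
Let $q$ be a prime power and $n\geq1$. There is a constant $c=c(q,n)>0$ with the
following property. For every positive multiple $d$ of $n+1$, there is a vector
$(\alpha_1,\ldots,\alpha_n)\in\FF_q((x))^n$, badly approximable with constant
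$c$, such that
$$\FF_q(t,\alpha_1)=\cdots=\FF_q(t,\alpha_n)$$
is an extension of $\FF_q(t)$ of degree $d$.
\end{Theorem}

\subsection{Proof}
Put $s=t^N$ and define
$$E=\FF_q(s),\qquad K=\FF_q(t),\qquad F_0=\FF_q((1/s)),\qquad F=\FF_q((1/t)).$$
The elements $1,t,\ldots,t^n$ form a basis of $K$ over $E$, and also of $F$ over
$F_0$. Hence
\begin{equation}\label{eq:tensor}
K\otimes_EF_0=F.
\end{equation}
We will make a division algebra over $E$ act on $F$. This action defines a set
$S\subset F^n$ of badly approximable vectors, in which we then find algebraic
points. We begin by choosing the places at which the algebra ramifies.

\begin{Lemma}\label{lem:P}
There is a monic irreducible polynomial $P\in\FF_q[s]$, different from $s$, such
that $P(t^N)$ is a power of an irreducible polynomial of $\FF_q[t]$.
\end{Lemma}

\begin{proof}
Let $p$ be the characteristic and write $N=p^aN'$ with $p\nmid N'$. Choose
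$r\geq 1$ such that $N'$ divides $q^r-1$. Let $\gamma$ be a generator of
$\FF_{q^r}^\times$, and let $P$ be its minimal polynomial over $\FF_q$, which has
degree $r$. By Kummer theory, an $N'$-th root of $\gamma$ has degree $N'$ over
$\FF_{q^r}$, hence degree $rN'$ over $\FF_q$. So $P(t^{N'})$ is irreducible.
Taking the $p^a$-th root of each of its coefficients gives another irreducible
polynomial, whose $p^a$-th power is $P(t^N)$.
\end{proof}

Let $B$ be the division algebra given by (D1) for the places $s$ and $P$ of $E$.
Each of these has exactly one place of $K$ above it, necessarily of local degree
$N$. By (D2) and (D3), we may regard $K$ as a subfield of $B$. We fix a basis
$$b_0=1,\ b_1,\ \ldots,\ b_n$$
of $B$ as a left vector space over $K$.

We call {\it action} a homomorphism of $E$-algebras $\rho:B\to\End_{F_0}(F)$ such
that $\rho(a)$ is the multiplication by $a$ for all $a\in K$. Since
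$B\otimes_EF_0$ is simple of dimension $N^2$, an action induces an isomorphism
$B\otimes_EF_0\cong\End_{F_0}(F)$. Therefore, by (D4),
\begin{equation}\label{eq:nrd}
\det\rho(b)=\Nrd(b)\qquad\text{for all }b\in B.
\end{equation}
The next lemma shows that actions exist, and that they can be defined over
algebraic extensions of the degrees we want.

\begin{Lemma}\label{lem:L}
Let $d$ be a positive multiple of $N$. There is a separable extension
$L=E(\theta)\subset F_0$ of degree $d$ with the following properties. The field
$M=K(\theta)$ has degree $d$ over $K$ and degree $N$ over $L$, and there is an
action $\rho$ that leaves $M$ stable and induces an isomorphism
$B\otimes_EL\cong\End_L(M)$.
\end{Lemma}

\begin{proof}
Put $D=sP(s)$ and
$$f(Z)=Z^d-sDZ+D.$$
This polynomial is Eisenstein at $s$ and at $P$, and its derivative is not zero.
The map $Z\mapsto 1/s+Z^d/(sD)$ is a contraction of the closed unit disc of
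$F_0$, and its fixed point $\theta$ is a root of $f$. Thus $L=E(\theta)$ is
separable of degree $d$ and totally ramified at $s$ and at $P$. By (D2), it
splits $B$. By \eqref{eq:tensor} we have $M=K\otimes_EL$, which gives the two
degrees.

Let $W$ be the simple module over $B\otimes_EL\cong M_N(L)$. It has dimension $N$
over $L$, hence dimension $1$ over the subfield $M=K\otimes_EL$ of
$B\otimes_EL$. Identifying $W$ with $M$, we get an isomorphism
$B\otimes_EL\cong\End_L(M)$ under which $K$ acts by multiplication. Since
$M\otimes_LF_0=F$, extension of scalars gives the action $\rho$.
\end{proof}

Given an action $\rho$, define
$$S=\left\{\left(\frac{\rho(b_1)w}{w},\ldots,\frac{\rho(b_n)w}{w}\right)
\;\middle|\; w\in F^\times\right\}.$$
This set does not depend on $\rho$. Indeed, two actions $\rho$ and $\rho'$ define
two modules of the same dimension over the simple algebra $B\otimes_EF_0$. These
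modules are isomorphic. An isomorphism between them is linear over $K$ and over
$F_0$, so it is the multiplication by some $u\in F^\times$. Then
$\rho'(b)(uw)/(uw)=\rho(b)(w)/w$ for all $b$ and $w$.

We now prove two lemmas about $S$. The first is Diophantine and the second is
algebraic.

\begin{Lemma}\label{lem:bad}
There is a constant $c>0$ such that every element of $S$ is badly approximable
with constant $c$.
\end{Lemma}

\begin{proof}
Fix an action $\rho$. Let $w\in F^\times$ and put $w_j=t^jw$ for $0\leq j\leq n$.
The orders of the $w_j$ are distinct modulo $N$, whereas the order of a non-zero
element of $F_0$ is a multiple of $N$. Hence the $w_j$ form a basis of $F$ over
$F_0$, and
\begin{equation}\label{eq:orth}
\Bigl|\sum_jz_jw_j\Bigr|=\max_j|z_j||w_j|\qquad\text{for }z_0,\ldots,z_n\in F_0.
\end{equation}
This has two consequences. First, taking $w=1$, we find a constant $C$ such that
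$|\rho(b_i)z|\leq C|z|$ for all $z\in F$ and all $i$. Second, for any $w$, the
matrix $(T_{ij})$ of an $F_0$-linear map $T:F\to F$ in the basis $(w_j)$
satisfies $|T_{ij}|\leq|Tw_j|/|w_i|$, so that
\begin{equation}\label{eq:had}
|\det T|\leq\prod_{j=0}^n\frac{|Tw_j|}{|w_j|}.
\end{equation}

Let $(\alpha_1,\ldots,\alpha_n)$ be the element of $S$ given by $w$, and let
$\mathbf{a}\in\FF_q[t]^N$ be non-zero. Put $b=\sum_ia_ib_i$ and $T=\rho(b)$. Then
$$\frac{Tw_0}{w_0}=a_0+a_1\alpha_1+\cdots+a_n\alpha_n,$$
and $|Tz|\leq CH(\mathbf{a})|z|$ for all $z\in F$. By \eqref{eq:nrd} and
\eqref{eq:had},
$$|\Nrd(b)|\leq|a_0+a_1\alpha_1+\cdots+a_n\alpha_n|\cdot C^nH(\mathbf{a})^n.$$
On the other hand, the coordinates of $b$ in the $E$-basis
$(t^jb_i)_{0\leq i,j\leq n}$ of $B$ belong to $\FF_q[s]$. Let
$\Delta\in\FF_q[s]\setminus\{0\}$ be a common denominator of the coefficients of
the polynomial $\Nrd$ in this basis. As $b\neq0$, (D4) shows that
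$\Delta\Nrd(b)$ is a non-zero element of $\FF_q[s]$. Therefore
$|\Nrd(b)|\geq|\Delta|^{-1}$, and \eqref{eq:bad} holds with
$c=|\Delta|^{-1}C^{-n}$.
\end{proof}

\begin{Lemma}\label{lem:alg}
Let $M$ be as in Lemma~\ref{lem:L}. Then $S$ contains a vector
$(\alpha_1,\ldots,\alpha_n)$ such that $K(\alpha_i)=M$ for all $i$.
\end{Lemma}

\begin{proof}
We use the action $\rho$ of Lemma~\ref{lem:L}. Since
$B\otimes_EL=\bigoplus_iMb_i$, the maps $\rho(b_0),\ldots,\rho(b_n)$ form a basis
of $\End_L(M)$ as a left vector space over $M$. The coordinate maps
$M\to L\subset M$ relative to the basis $1,t,\ldots,t^n$ form another one. Hence
there is a matrix $G\in\GL_N(M)$ such that
$$\bigl(\rho(b_i)w\bigr)_{0\leq i\leq n}=Gv$$
for all $w\in M$, where $v\in L^N$ is the coordinate vector of $w$.

Let $\Omega$ be an algebraic closure of $M$, and let $\tau_1,\ldots,\tau_d$ be
the $K$-embeddings of $M$ in $\Omega$, with $\tau_1$ the inclusion. Put
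$G_h=\tau_h(G)$. For $y_1,\ldots,y_d\in\Omega^N$, define
$$\Phi(y_1,\ldots,y_d)=\prod_{h=2}^d\prod_{i=1}^n
\Bigl((G_1y_1)_0\,(G_hy_h)_i-(G_1y_1)_i\,(G_hy_h)_0\Bigr).$$
The matrices $G_h$ are invertible, so $\Phi$ is a non-zero polynomial.

Write $v=\sum_{l=0}^{d-1}\theta^lv_l$ with $v_l\in E^N$. Then
$\tau_h(v)=\sum_l\tau_h(\theta)^lv_l$. As the $\tau_h(\theta)$ are distinct, the
map $(v_l)_l\mapsto(\tau_h(v))_h$ is the restriction to $E^{Nd}$ of a linear
automorphism of $\Omega^{Nd}$. Since $E$ is infinite, we can choose $v\in L^N$
such that
$$\Phi(\tau_1(v),\ldots,\tau_d(v))\neq0.$$
The corresponding $w\in M$ is not zero, and $(Gv)_0=w$. The elements
$\alpha_i=\rho(b_i)w/w$ of $M$ therefore satisfy $\tau_h(\alpha_i)\neq\alpha_i$
for all $i\geq1$ and $h\geq2$. As $M/K$ is separable, this means that
$K(\alpha_i)=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:degree}]
The algebra $B$ and the basis $(b_i)$, and hence the set $S$, were chosen
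independently of $d$. Take $c$ from Lemma~\ref{lem:bad}, and for each $d$ take
the vector given by Lemma~\ref{lem:alg}.
\end{proof}

\section{Vectors of radicals}\label{sec:radicals}

In this section we suppose that $N$ divides $q-1$. Then $K/E$ is cyclic, and the
construction of Section~\ref{sec:degree} can be carried out by hand. Let $\gamma$
be a generator of $\FF_q^\times$, and let $\zeta\in\FF_q^\times$ have order $N$.
For $f\in1+x\FF_q[[x]]$, we let $f^{1/N}$ denote the unique $N$-th root of $f$
with constant term $1$.

\subsection{Statement of the theorem}

\begin{Theorem}\label{th:radicals}
For every non-zero $w\in\FF_q((x))$, the vector with coordinates
\begin{equation}\label{eq:alpha}
\alpha_i=(1-\gamma x^N)^{i/N}\,\frac{w(\zeta^ix)}{w(x)},\qquad 1\leq i\leq n,
\end{equation}
is badly approximable with constant $2^{-nN}$. In particular, this holds for
\begin{equation}\label{eq:rad}
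\alpha_i=\left(\frac{(1-\gamma x^N)^i(1-\zeta^ix)}{1-x}\right)^{1/N},
\qquad 1\leq i\leq n,
\end{equation}
which is an algebraic vector of degree $N^n$.
\end{Theorem}

\subsection{Proof}
Let $\sigma$ be the automorphism $f(x)\mapsto f(\zeta x)$ of $\FF_q((x))$. It
preserves the absolute value and the ring $\FF_q[t]$. Put $g=1-\gamma x^N$. To
$\mathbf{a}\in\FF_q[t]^N$ we attach the matrix $A=(A_{hj})_{0\leq h,j\leq n}$
defined by
$$A_{hj}=\begin{cases}\sigma^h(a_{j-h})&\text{if }j\geq h,\\
g\,\sigma^h(a_{N+j-h})&\text{if }j<h.\end{cases}$$
Its determinant is the norm form of a cyclic algebra, and the following lemma is
the classical valuation argument showing that this algebra has no zero divisors.
For $N=2$, a non-residue plays a similar role in the work of Lai and Sprang
\cite{LS}.

\begin{Lemma}\label{lem:det}
If $\mathbf{a}\neq0$, then $|\det A|\geq2^{-nN}$.
\end{Lemma}

\begin{proof}
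The factor $g$ does not occur in the row $h=0$, so $t^{nN}\det A\in\FF_q[t]$. It
is therefore enough to show that $\det A\neq0$.

The polynomial $t^N-\gamma$ is irreducible by Kummer theory, and it is fixed by
$\sigma$. The associated valuation $\nu$ of $\FF_q(t)$ is thus invariant under
$\sigma$, and $\nu(g)=1$. Consider the term of $\det A$ given by a permutation
$\pi$, and let $i_h\in\{0,\ldots,n\}$ be the residue of $\pi(h)-h$ modulo $N$.
The number of indices $h$ with $\pi(h)<h$ is $\frac1N\sum_hi_h$, so this term has
valuation
$$\sum_{h=0}^n\Bigl(\nu(a_{i_h})+\frac{i_h}{N}\Bigr).$$
The numbers $\nu(a_i)+i/N$ with $a_i\neq0$ are distinct, so their minimum is
attained at a single index $i$. The term given by $\pi(h)\equiv h+i\pmod N$ then
has a smaller valuation than all the others. Hence $\det A\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:radicals}]
Define $\alpha_i$ by \eqref{eq:alpha} for all $i\geq0$. Since $\sigma$ fixes
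$g^{1/N}$, we have
$$\alpha_0=1,\qquad|\alpha_i|=1,\qquad
\alpha_h\,\sigma^h(\alpha_i)=\alpha_{h+i},\qquad\alpha_{N+i}=g\alpha_i.$$
Let $\mathbf{a}\neq0$ and $\ell=\sum_{i=0}^na_i\alpha_i$. For $0\leq h\leq n$,
these relations give
$$\alpha_h\,\sigma^h(\ell)=\sum_{i=0}^n\sigma^h(a_i)\alpha_{h+i}
=\sum_{j=0}^nA_{hj}\alpha_j.$$
As $\alpha_0=1$, we can replace the column $j=0$ of $A$ by
$(\alpha_h\sigma^h(\ell))_h$ without changing the determinant. The entries of the
new column have absolute value $|\ell|$, and the other entries have absolute
value at most $H(\mathbf{a})$. So $|\det A|\leq|\ell|\,H(\mathbf{a})^n$, and the
first assertion follows from Lemma~\ref{lem:det}.

The choice $w=(1-x)^{1/N}$ gives \eqref{eq:rad}. The rational function
$\alpha_i^N$ has a simple zero at $x=\zeta^{-i}$, where the functions
$\alpha_j^N$ with $1\leq j\leq n$, $j\neq i$, have neither a zero nor a pole.
Hence $\alpha_1^N,\ldots,\alpha_n^N$ generate a subgroup of order $N^n$ of
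$K^\times/(K^\times)^N$. By Kummer theory, the vector has degree $N^n$.
\end{proof}

\subsection{An example}
Take $q=7$, $n=2$, $\gamma=3$ and $\zeta=2$. The series
$$\alpha_1=\sqrt[3]{\frac{(1-3x^3)(1-2x)}{1-x}},\qquad
\alpha_2=\sqrt[3]{\frac{(1-3x^3)^2(1-4x)}{1-x}}$$
generate two different cubic extensions of $\FF_7(t)$, and
$$|a_0+a_1\alpha_1+a_2\alpha_2|\geq2^{-6}\max(|a_0|,|a_1|,|a_2|)^{-2}$$
for all $a_0,a_1,a_2\in\FF_7[t]$ not all zero.

\section{Powers of a lacunary series}\label{sec:powers}

In this section $k$ is a field satisfying the following hypothesis:
\begin{equation}\label{eq:hyp}
\operatorname{char}k=0,\quad\text{or}\quad\operatorname{char}k\geq N,
\quad\text{or}\quad N\text{ is a power of }\operatorname{char}k.
\end{equation}
We say that a series is {\it $N$-lacunary} if it has the form
$$\alpha=\sum_{r\geq0}c_rx^{N^r}\qquad\text{with }c_r\in k^\times
\text{ for all }r.$$

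\subsection{Statement of the theorem}

\begin{Theorem}\label{th:powers}
Suppose that \eqref{eq:hyp} holds, and let $\alpha$ be $N$-lacunary. Then
$(\alpha,\alpha^2,\ldots,\alpha^n)$ is badly approximable with constant $2^{-n}$.
\end{Theorem}

For $N=2$ this is a known consequence of the folding lemma for continued
fractions \cite{Shallit,vdPS}. If $N$ is a power of the characteristic and all
$c_r$ are equal to $1$, then $\alpha$ is Mahler's algebraic series of degree $N$
\cite{Mahler}, and the vector is of Perron's type. Other periodic choices of
$(c_r)$ give algebraic series of larger degree.

\begin{Corollary}\label{cor:powers}
Let $q=p^f>2$ with $p$ prime, and suppose that $N$ is a power of $p$. Let
$\lambda\in\FF_q\setminus\{0,1\}$, and let $e$ be a positive multiple of $pf$.
Then
$$\alpha=\lambda\sum_{r\geq 0,\ e\mid r}x^{N^r}+\sum_{r\geq 0,\ e\nmid r}x^{N^r}$$
is algebraic of degree $N^e$ over $\FF_q(t)$, and
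$(\alpha,\alpha^2,\ldots,\alpha^n)$ is badly approximable.
\end{Corollary}

\subsection{Proof}
For an integer $l$, let $\bar l\in\{0,\ldots,n\}$ denote its residue modulo $N$.
Hypothesis \eqref{eq:hyp} is used only in the first lemma.

\begin{Lemma}\label{lem:vdm}
Let $c\in k^\times$, $l\geq0$ and $1\leq r\leq N$. The polynomials
$$(y-c)^{\overline{l+i}},\qquad0\leq i<r,$$
form a basis of $k[y]/(y^r)$.
\end{Lemma}

\begin{proof}
Put $j_i=\overline{l+i}$. After the substitution $y=-cz$, we have to show that
the polynomials $(1+z)^{j_i}$ form a basis of $k[z]/(z^r)$. Their determinant in
the basis $1,z,\ldots,z^{r-1}$ is
$$\det\left(\binom{j_i}{m}\right)_{0\leq i,m<r}
=\frac{\prod_{i<i'}(j_{i'}-j_i)}{\prod_{m<r}m!}.$$
The numerator and the denominator are products of non-zero integers of absolute
value less than $N$. This settles the first two cases of \eqref{eq:hyp}. In the
third case $(1+z)^N=1+z^N\equiv1\pmod{z^r}$. Hence
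$(1+z)^{j_i}\equiv(1+z)^l(1+z)^i$, and these elements form a basis because
$(1+z)^l$ is invertible modulo $z^r$.
\end{proof}

We number the monomials in $x$ and $Y$ of degree at most $n$ in $Y$ by
$$e_{Ni+j}=x^iY^j\qquad(i\geq0,\ 0\leq j\leq n),$$
and we call $Ni+j$ the {\it index} of $x^iY^j$. The next lemma provides the
Hermite--Pad\'e approximants. The congruence condition in it is needed only for
the induction.

\begin{Lemma}\label{lem:HP}
Let $\alpha$ be $N$-lacunary. For every $L\geq0$ there is a polynomial
$P_L\in k[x,Y]$ such that
\begin{itemize}
\item[(i)] $P_L-e_L$ is a linear combination of the $e_M$ with $M<L$ and
$M\equiv L\pmod n$;
\item[(ii)] $\ord P_L(x,\alpha)=L$.
\end{itemize}
\end{Lemma}

\begin{proof}
We argue by induction on $L$, for all $N$-lacunary series at once. For $L<N$ we
take $P_L=Y^L$. Now let $L=Nl+r$ with $l\geq1$ and $0\leq r\leq n$. We can write
$$\alpha(x)=c_0x+\beta(x^N),$$
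where $\beta$ is again $N$-lacunary. Since $l+r<L$, the induction hypothesis
gives polynomials $Q_l,\ldots,Q_{l+r}$ that satisfy (i) and (ii) for $\beta$.
Define
$$R_i(x,Y)=x^{r-i}\,Q_{l+i}(x^N,\,Y-c_0x),\qquad0\leq i\leq r.$$
These polynomials have degree at most $n$ in $Y$, and
\begin{equation}\label{eq:ordR}
\ord R_i(x,\alpha)=r-i+N(l+i)=L+ni.
\end{equation}
Put $y=Y/x$. For every $M\geq0$, the polynomial
$$e_M(x^N,\,Y-c_0x)=x^M(y-c_0)^{\overline M}$$
is homogeneous of degree $M$ in $x$ and $Y$. By (i) for $Q_{l+i}$, it follows
that $R_i$ is a sum of homogeneous polynomials of degrees $l+r$, $l+r-n$,
$l+r-2n$, and so on, and that its part of degree $l+r$ is
$$x^{l+r}(y-c_0)^{\overline{l+i}}.$$

By Lemma~\ref{lem:vdm}, there are $\lambda_0,\ldots,\lambda_r\in k$ such that
\begin{equation}\label{eq:lambda}
\sum_{i=0}^r\lambda_i(y-c_0)^{\overline{l+i}}\equiv y^r\pmod{y^{r+1}}.
\end{equation}
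We claim that $\lambda_0\neq0$. This is clear if $r=0$. If $r\geq1$ and
$\lambda_0=0$, we reduce \eqref{eq:lambda} modulo $y^r$ and apply
Lemma~\ref{lem:vdm} with $l+1$ in place of $l$. We get
$\lambda_1=\cdots=\lambda_r=0$, which contradicts \eqref{eq:lambda}.

Set $P_L=\sum_i\lambda_iR_i$. Property (ii) follows from \eqref{eq:ordR} and
$\lambda_0\neq0$. To check (i), note that a monomial of total degree $m$ and of
degree $j$ in $Y$ has index $Nm-nj$. Every monomial of $P_L$ satisfies
$m\equiv l+r\pmod n$. As $N\equiv1\pmod n$, its index is congruent to $L$ modulo
$n$. It remains to bound the index.

If $m=l+r$, then $j\geq r$ by \eqref{eq:lambda}, so the index is at most
$N(l+r)-nr=L$. Equality holds only for $x^lY^r=e_L$, whose coefficient is $1$.

If $m\leq l+r-n$, then the index is at most $Nl-N(n-r)$. This is less than
$L=Nl+r$, because $n-r$ and $r$ are non-negative and not both zero.
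\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:powers}]
Let $\mathbf{a}\in k[t]^N$ be non-zero, with $H(\mathbf{a})=2^h$. Then
$x^h\sum_ja_jY^j$ is a non-zero linear combination of the $e_L$ with $L<N(h+1)$.
By (i), it is also a non-zero linear combination of the $P_L$ with $L<N(h+1)$. By
(ii), the series $P_L(x,\alpha)$ have distinct orders. Therefore
$$\ord\Bigl(x^h\sum_{j=0}^na_j\alpha^j\Bigr)\leq N(h+1)-1.$$
Thus $\ord\sum_ja_j\alpha^j\leq nh+n$, which is \eqref{eq:bad} with $c=2^{-n}$.
\end{proof}

\begin{Remark}
For every $h\geq0$, the coefficients of $x^{-h}P_{Nh+n}$ give equality in
\eqref{eq:bad} with $c=2^{-n}$. So the constant in Theorem~\ref{th:powers} is
exact.
\end{Remark}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
By Theorem~\ref{th:powers}, we only have to compute the degree of $\alpha$. The
series $\theta=\sum_{r\geq0}x^{N^{er}}$ is a root of $Z^{N^e}-Z+x$. This
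polynomial is irreducible over $\FF_q(x)$, since it is monic of degree $1$ in
$x$, and its roots are the $\theta+a$ with $a\in\FF_{N^e}$. We have
$$\alpha=\lambda\theta+\theta^N+\theta^{N^2}+\cdots+\theta^{N^{e-1}}.$$
The conjugates of $\alpha$ are therefore the elements $\alpha+\varphi(a)$, where
$$\varphi(a)=(\lambda-1)a+T(a)$$
and $T$ is the trace from $\FF_{N^e}$ to $\FF_N$. Suppose that $\varphi(a)=0$.
Then $a=T(a)/(1-\lambda)$ belongs to $\FF_{N^f}$, so $T(a)$ is $e/f$ times the
trace of $a$ from $\FF_{N^f}$ to $\FF_N$. As $p$ divides $e/f$, we get $T(a)=0$,
and hence $a=0$. The additive map $\varphi$ is thus injective, and $\alpha$ has
exactly $N^e$ conjugates.
\end{proof}

\section{From power series to real numbers}\label{sec:real}

For a real number $\xi$, Mahler's exponent $w_m(\xi)$ is the supremum of the real
numbers $w$ such that $0<|A(\xi)|<H(A)^{-w}$ for infinitely many
$A\in\mathbb{Z}[Y]$ of degree at most $m$ \cite{Bugeaud}. In this section
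$|\cdot|$ is the usual absolute value, and $H(A)$ is the largest absolute value
of the coefficients of $A$.

\begin{Theorem}\label{th:real}
Let $b\geq2$ and $N\geq2$ be integers, and let $\xi=\sum_{r\geq0}b^{-N^r}$. Then
$$w_1(\xi)=w_2(\xi)=\cdots=w_{N-1}(\xi)=N-1.$$
\end{Theorem}

Amou \cite{Amou} determined $w_m(\xi)$ for $m$ up to about $N/2$. The range in
Theorem~\ref{th:real} cannot be extended, because $\xi$ is transcendental and so
$w_N(\xi)\geq N$. The passage from Hermite--Pad\'e approximants to the values of
a Mahler function is standard (see for example \cite{VW}), and we include it for
completeness.

\begin{proof}
The partial sums of $\xi$ show that $w_1(\xi)\geq n$. Since $w_m(\xi)$ is
non-decreasing in $m$, it suffices to prove that $w_n(\xi)\leq n$.

Apply Lemma~\ref{lem:HP} with $k=\mathbb{Q}$ and $\alpha=\sum_rx^{N^r}$. For
$h\geq1$, the polynomials $P_{Nh},\ldots,P_{Nh+n}$ have degree $h$ in $x$. By
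(i), the determinant of their coefficients with respect to $Y$ is a monic
polynomial in $x$. Let $\delta_h$ be a common denominator of their rational
coefficients.

For $r\geq1$, put $B=b^{N^r}$ and $\xi_r=\sum_{i<r}b^{-N^i}$. Then
$B\xi_r\in\mathbb{Z}$ and $\xi=\xi_r+\alpha(1/B)$. The polynomials
$$A_j(Y)=\delta_hB^{h+n}P_{Nh+j}(1/B,\,Y-\xi_r),\qquad0\leq j\leq n,$$
have integer coefficients, and they are linearly independent when $r$ is large in
terms of $h$. They satisfy
$$H(A_j)\ll_hB^{h+n},\qquad|A_j(\xi)|\ll_hB^{h+n-Nh}=B^{n-nh},$$
the second estimate being a consequence of (ii).

Let $A\in\mathbb{Z}[Y]$ be non-zero, of degree at most $n$ and of height $H$.
Together with $n$ suitable polynomials among the $A_j$, it gives an integer
matrix with non-zero determinant. Replacing the column of constant terms by the
column of values at $\xi$ and expanding, we obtain
\begin{equation}\label{eq:siegel}
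1\ll_h|A(\xi)|\,B^{n(h+n)}+H\,B^{n^2-h}.
\end{equation}
Fix an integer $h_0\geq1$. For large $H$, choose $r$ such that
$B^{h_0}\leq H<B^{Nh_0}$, and take $h=\lfloor\log_BH\rfloor+n^2+2$. Then $h$
belongs to a finite set that does not depend on $H$, and $r$ tends to infinity
with $H$. The last term of \eqref{eq:siegel} is less than $1/B$. Hence, for large
$H$,
$$|A(\xi)|\gg_{h_0}B^{-n(h+n)}\geq H^{-n-n(n^2+n+2)/h_0}.$$
As $h_0$ is arbitrary, $w_n(\xi)\leq n$.
\end{proof}

\section{Annex}

\subsection{Data for Section~\ref{sec:powers}}
We list the first polynomials produced by the proof of Lemma~\ref{lem:HP} for
$N=3$ and $\alpha=x+x^3+x^9+\cdots$, over a field of characteristic different
from $2$. The table serves only as an illustration.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|c|}
\hline
L&P_L(x,Y)&\text{first term of }P_L(x,\alpha)\\
\hline
0&1&1\\
1&Y&x\\
2&Y^2&x^2\\
3&x-Y&-x^3\\
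4&xY-Y^2&-x^4\\
5&xY^2+x-Y&2x^5\\
6&x^2-2xY+Y^2&x^6\\
7&x^2Y-\frac12xY^2+\frac12x-\frac12Y&-\frac12x^7\\
8&x^2Y^2-x^2+3xY-2Y^2&x^8\\
\hline
\end{array}
$$

\end{document}
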